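# A short proof that SHIQb_s with DL-safe rules reduces to disjunctive Datalog

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rudolph, Krötzsch and Hitzler translate $\mathcal{SHIQ}b_s$ knowledge bases with DL-safe rules into disjunctive Datalog, preserving satisfiability and ground entailment. We give a short, self-contained proof of their theorem, for the same program. The original proof builds a forest model, unravels it, prunes it by an infinite deletion process, and unravels it again. We replace these four constructions by one rule: attach every admissible leaf that does not violate functionality. We also obtain the optimal combined and data complexity bounds.

## 1. Introduction

### Known results

The main theorem of Rudolph, Krötzsch and Hitzler [1, Theorem 6.17] concerns a $\mathcal{SHIQ}b_s$ knowledge base $K$ with DL-safe rules and an explicit disjunctive Datalog program $\mathsf{DD}(\Theta_{\mathcal{SHQ}}(K))$. It says that the two are equisatisfiable and entail the same ground concept, role and equality atoms.

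Several related results are known.

- Hustadt, Motik and Sattler [2, 3] had earlier reduced $\mathcal{SHIQ}$ to disjunctive Datalog using a superposition calculus. Their reduction does not preserve all facts about non-simple roles.
- Bienvenu, ten Cate, Lutz and Wolter [4] and Ahmetaj, Ortiz and Šimkus [5] give type-based rewritings for logics without counting.
- Carral and Krötzsch [6] give a polynomial-size rewriting for $\mathcal{ALCHIQ}$. Lukumbuzya, Ortiz and Šimkus [7] use integer programming to rewrite $\mathcal{ALCHOIQ}$ into Datalog with negation. Neither logic has transitive roles.
- Lu and Tan [8] give an elimination algorithm for guarded two-variable logic with counting, without constants or transitivity.

These works concern other logics or other programs. To my knowledge, [1] contains the only previous proof of the full theorem.

### What is new

The translation is that of [1]; the contribution is the proof. To get from a model of the program to a model of $K$, the proof in [1] takes five steps:

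1. Build a forest of domino words and prove a truth lemma for it (Lemma 5.3).
2. Unravel that model (Definition 6.2, Lemma 6.4).
3. Restore functionality by deleting subtrees in an infinite process, and prove that the limit preserves all relevant concepts (Definition 6.13, Lemma 6.14).
4. Unravel again (Proposition 6.6).
5. Close the transitive roles.

We replace steps 1–4 by a single greedy construction that never violates functionality. It works because **a successor that we may not add is a successor that we do not need**: the axioms that replace functionality force the existing successor to be an equally good witness. So nothing has to be copied or deleted, and verifying the construction needs no induction on nested quantifiers. The result already has the shape needed for step 5.

This also avoids a gap in [1]. The unravelling defined there gives a named element both its named neighbour and an unnamed copy of that neighbour. Contrary to Lemma 6.4(1), it therefore does not preserve at-most restrictions: consider $R(a,b)$ with the axiom ${\le}1\,R.\top$.

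### Credit

Type elimination is due to Pratt [9]. Replacing functionality by agreement between successors follows Calvanese, De Giacomo and Rosati [10], and our Lemma 3 is a version of [1, Lemma 6.11] for dominoes. Withholding a successor when a functional role is already in use is familiar from chase constructions for Horn logics; see, for example, [11]. The routine arguments of Section 3 and the treatment of transitivity follow [1, 3]. No cited result is used in the proof of the theorem.

## 2. The theorem

This section only restates the definitions of [1] and the result.

### The logic

Fix finite sets of concept, role and individual names containing the symbols of the knowledge base and the query, with at least one individual name. An element is *named* if an individual name denotes it. Different names may denote the same element.

A *role* is a role name $R$ or its inverse $R^-$. We put $R^{--}=R$ and read $R^-(x,y)$ as $R(y,x)$. For a set $r$ of roles and a Boolean combination $U$ of roles, write $r\vdash U$ if $U$ is true when exactly the roles in $r$ are true. A *role expression* is such a $U$ that is *restricted*, meaning $\emptyset\nvdash U$.

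Concepts have their usual semantics and are kept in negation normal form:
$$\top,\quad \bot,\quad A,\quad \neg A,\quad C\sqcap C',\quad C\sqcup C',\quad \exists U.C,\quad \forall U.C,\quad {\ge}n\,R.C\ \ (n\ge1),\quad {\le}n\,R.C .$$
Here $A$ is a concept name. Write ${\sim}C$ for the negation normal form of $\neg C$.

A knowledge base $K$ consists of three finite sets.

- The *TBox* contains concepts that must hold at every element. We write $C\sqsubseteq C'$ for ${\sim}C\sqcup C'$.
- The *RBox* contains inclusions $U\sqsubseteq V$ between role expressions, and transitivity axioms $\mathsf{Tra}(T)$ for roles $T$.
- The *DL-safe rules* are implications between conjunctions of atoms $A(u)$, $R(u,v)$ and $u\approx v$. Terms are individual names or variables, and variables range over named elements. An empty head means false. Positive and negative ground facts are special cases.

The *parts* of a TBox are the concept names and quantified concepts occurring in it. The constants $\top$ and $\bot$ always have their fixed truth values.

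Call a role $T$ *transitive* if $\mathsf{Tra}(T)$ or $\mathsf{Tra}(T^-)$ is in $K$. Let $\sqsubseteq^*$ be the least preorder on roles that contains the RBox inclusions between roles and is preserved by inverting both sides. A role $R$ is *non-simple* if $T\sqsubseteq^*R$ for some transitive $T$, and *simple* otherwise.

Number restrictions and compound role expressions in $K$ contain only simple roles. If the left side of a role inclusion is a non-simple role, its right side is a role. This last condition and the closure of "transitive" under inverses are tacit in [1]. Section 5 shows that the theorem is false without them.

### The program

**Step 1: remove transitivity.** Let $\mathrm{cl}$ be the least set of concepts that contains the TBox, is closed under subconcepts, and satisfies the following:

- if ${\le}n\,R.C\in\mathrm{cl}$, then ${\sim}C\in\mathrm{cl}$;
- if $\forall R.C\in\mathrm{cl}$ and $T\sqsubseteq^*R$ with $T$ transitive, then $\forall T.C\in\mathrm{cl}$.

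Obtain $K_1$ by deleting the transitivity axioms and adding, for each transitive $T$:

- **(T1)** $\forall T.C\sqsubseteq\forall T.\forall T.C$, for each $\forall T.C\in\mathrm{cl}$;
- **(T2)** $\exists(T\sqcap T^-).\top\sqsubseteq \mathit{Self}_T$ and the rule $\mathit{Self}_T(x)\to T(x,x)$, where $\mathit{Self}_T$ is fresh;
- **(T3)** the rule $T(x,y)\wedge T(y,z)\to T(x,z)$.

**Step 2: reduce counting to functionality.** Each rewrite below replaces one occurrence of $X$, outside all quantifiers, by $Y$, and adds the axioms $\Gamma$. The names $B$ and $R_1,\dots,R_n$ are fresh. In (a) and (b), $C$ is not a concept name. The axiom $\mathsf{Fun}(F)$ means ${\le}1\,F.\top$ and is not rewritten.

| | $X$ | $Y$ | $\Gamma$ |
|---|---|---|---|
| (a) | $Q\,U.C$ with $Q\in\{\exists,\forall,{\ge}n\}$ | $Q\,U.B$ | $B\sqsubseteq C$ |
| (b) | ${\le}n\,R.C$ | ${\le}n\,R.B$ | $C\sqsubseteq B$ |
| (c) | ${\ge}n\,R.A$ | $\exists R_1.A\sqcap\dots\sqcap\exists R_n.A$ | $R_i\sqsubseteq R$, and $\forall(R_i\sqcap R_j).\bot$ for $i<j$ |
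| (d) | ${\le}n\,R.A$ | $\forall(R\sqcap\neg R_1\sqcap\dots\sqcap\neg R_n).\neg A$ | $\forall R_i.A$ and $\mathsf{Fun}(R_i)$ |

To *flatten* is to apply (a) and (b) exhaustively. Starting from $K_1$, flatten and apply (c) exhaustively. Replace each role inclusion $U\sqsubseteq V$ by the equivalent axiom $\forall(U\sqcap\neg V).\bot$. Then flatten again and apply (d) exhaustively.

Call the result $K_2$. A role $F$ is *functional* if $\mathsf{Fun}(F)\in K_2$. Let $\mathcal T_2$ be the TBox of $K_2$ without these functionality axioms. Its quantified concepts all have the form $\exists U.A$, $\forall U.A$ or $\forall U.\neg A$.

**Step 3: remove functionality.** Obtain $K_3=\Theta_{\mathcal{SHQ}}(K)$ by replacing each $\mathsf{Fun}(F)$ with:

- **(F1)** $\forall F.{\sim}C\sqcup\forall F.C$, for each part $C$ of $\mathcal T_2$;
- **(F2)** $\forall(F\sqcap R).\bot\sqcup\forall(F\sqcap\neg R).\bot$, for each role $R$ of $K_2$;
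- **(F3)** the rule $F(x,y)\wedge F(x,z)\to y\approx z$.

**Step 4: eliminate dominoes.** Let $\mathcal H$ be the flattened TBox of $K_3$. A *type* is a set of parts of $\mathcal H$, also viewed as a truth assignment to those parts. A *domino* is a triple $(t,r,s)$, where $t,s$ are types and $r$ is a set of roles. Let $\mathbb D$ be the largest set of dominoes in which every member $(t,r,s)$ satisfies:

- **(kb)** every axiom of $\mathcal H$ evaluates to true under $t$;
- **(uni)** if $\forall U.A\in t$ and $r\vdash U$, then $A\in s$;
- **(delex)** if $\exists U.A\in t$, then some $(t,r',s')\in\mathbb D$ has $r'\vdash U$ and $A\in s'$;
- **(sym)** $(s,r^-,t)\in\mathbb D$, where $r^-=\{R^-:R\in r\}$;
- **(ex)** if $\exists U.A$ is a part, $r\vdash U$ and $A\in s$, then $\exists U.A\in t$;
- **(deluni)** if $\forall U.A$ is a part not in $t$, then some $(t,r',s')\in\mathbb D$ has $r'\vdash U$ and $A\notin s'$.

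The largest such set exists because these conditions are preserved by unions. It is computed by repeatedly deleting offending dominoes.

**Step 5: write the program.** Take an ordered binary decision diagram for membership of $(t,r,s)$ in $\mathbb D$. Each inner node $v$ tests $C\in t$, $R\in r$ or $C\in s$. Let $\alpha_v$ be the atom $S_C(x)$, $S_R(x,y)$ or $S_C(y)$, respectively, where $S_{R^-}(x,y)$ means $S_R(y,x)$.

The program $\mathbb P=\mathsf{DD}(K_3)$ contains the rules of $K_3$, with each $A$ renamed $S_A$ and each $R$ renamed $S_R$. It also contains
$$\to N_{\mathrm{root}}(x,y),\qquad N_{\mathrm{false}}(x,y)\to,$$
and, for each inner node $v$,
$$N_v(x,y)\wedge\alpha_v\to N_{\mathrm{high}(v)}(x,y),\qquad N_v(x,y)\to N_{\mathrm{low}(v)}(x,y)\vee\alpha_v .$$
Models of $\mathbb P$ are first-order models in which $\approx$ is equality.

### Statement

The *core* of a model is its restriction to the named elements and the original vocabulary. For models of $\mathbb P$, we identify $S_A$ with $A$ and $S_R$ with $R$.

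> **Theorem.** The models of $K$, of $K_3$ and of $\mathbb P$ have the same cores. In particular, for all concept names $A$, role names $R$ and individual names $a,b$ of the original vocabulary:
>
> - $K$ is satisfiable iff $\mathbb P$ is;
> - $K\models A(a)$ iff $\mathbb P\models S_A(a)$;
> - $K\models R(a,b)$ iff $\mathbb P\models S_R(a,b)$;
> - $K\models a\approx b$ iff $\mathbb P\models a\approx b$.

The four items are the main theorem of [1]. They follow from the first sentence because a core determines the truth of every ground atom. For the same reason, entailment of negated ground atoms is also preserved.

We prove the first sentence by passing from $K$ to $K_3$ to $\mathbb P$ and back to $K$, without changing the core.

## 3. From the knowledge base to the program

**Lemma 1.** For each rewrite (a)–(d), every model of the output is a model of the input. Every model of the input becomes a model of the output under a suitable interpretation of the fresh names.

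*Proof.* The rewritten axiom is monotone in the replaced occurrence. It therefore suffices to show that $\Gamma$ implies $Y\sqsubseteq X$, and that the fresh names can be interpreted to satisfy $\Gamma$ and $X\sqsubseteq Y$.

For (a) and (b), the implication is immediate. Interpret $B$ as $C$.

For (c), $\Gamma$ forces the witnesses of the $n$ conjuncts to be distinct $R$-successors in $A$. Conversely, at each element satisfying $X$, choose $n$ distinct such successors and let $R_i$ point to the $i$-th.

For (d), $Y$ says that every $R$-successor in $A$ is an $R_i$-successor for some $i$, and $\Gamma$ allows at most one for each $i$. Conversely, at each element satisfying $X$, list its at most $n$ such successors and let $R_i$ point to the $i$-th, if there is one. ∎

Let $M$ interpret the individual names and the $S$-predicates, with every element named. For $a,b\in M$, put
$$t(a)=\{C\text{ a part of }\mathcal H: M\models S_C(a)\},\qquad r(a,b)=\{R:M\models S_R(a,b)\}.$$

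**Lemma 2.** $M$ expands to a model of $\mathbb P$ iff it satisfies the renamed rules of $K_3$ and $(t(a),r(a,b),t(b))\in\mathbb D$ for all $a,b\in M$.

*Proof.* The domino of $(a,b)$ determines a path through the diagram, which ends at *true* exactly when the domino lies in $\mathbb D$. The program forces $N_v(a,b)$ for every node $v$ on this path, so in a model the path cannot end at *false*. Conversely, if all these paths end at *true*, let $N_v(a,b)$ hold exactly for the nodes on the path of $(a,b)$. This satisfies all the node rules. ∎

Now take a model of $K$. Interpreting $\mathit{Self}_T$ as the set of elements with a $T$-loop makes it a model of $K_1$. By Lemma 1 it expands to a model of $K_2$. Functionality implies (F1)–(F3), so this is a model of $K_3$.

Next take any model of $K_3$, and expand it by Lemma 1 to satisfy $\mathcal H$. Each pair $(d,e)$ of elements realizes a domino, consisting of the parts true at $d$, the roles from $d$ to $e$, and the parts true at $e$. By the semantics of concepts, the set of realized dominoes satisfies all six conditions of Step 4. It is therefore contained in $\mathbb D$.

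Interpret $S_C$ as $C$ and $S_R$ as $R$, and restrict these predicates to the named elements. Lemma 2 gives a model of $\mathbb P$ with the same core.

## 4. From the program to the knowledge base

### 4.1 Dominoes that share a functional role agree

**Lemma 3.** Suppose $(t,r,s),(t,r',s')\in\mathbb D$ and some functional role $F$ lies in $r\cap r'$. Then $s$ and $s'$ contain the same concept names of $\mathcal T_2$, and $r$ and $r'$ contain the same roles of $\mathcal T_2$.

*Proof.* By (kb) and (sym), each of $t,s,s'$ makes all axioms of $\mathcal H$ true.

For a concept name $A$ of $\mathcal T_2$, flattening (F1) gives axioms
$$\forall F.B\sqcup\forall F.A,\qquad \neg B\sqcup\neg A .$$
By (uni), $s$ and $s'$ both contain $A$ or both contain $B$. In the second case neither contains $A$.

For a role $R$ of $\mathcal T_2$, flattening (F2) gives axioms
$$\forall(F\sqcap R).B_1\sqcup\forall(F\sqcap\neg R).B_2,\qquad \neg B_1\sqcup\bot,\qquad\neg B_2\sqcup\bot .$$
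If $R\in r\setminus r'$, then (uni) gives $B_1\in s$ or $B_2\in s'$, and both are impossible. The case $R\in r'\setminus r$ is symmetric. ∎

### 4.2 The greedy construction

Take a model of $\mathbb P$. Since $\mathbb P$ is a universal theory, the restriction $M$ to the named elements is again a model. Label its elements by $t(a)$ and its pairs by $r(a,b)$, as in Lemma 2.

Put the elements of $M$ in a queue. Repeatedly remove the first element $d$, and consider in turn each domino $(t(d),r,s)\in\mathbb D$:

> If there are a functional role $F\in r$ and an existing element $e$ with $F\in r(d,e)$, skip the domino.
>
> Otherwise create a new element $e$, a *child* of $d$. Set $t(e)=s$, $r(d,e)=r$ and $r(e,d)=r^-$, and append $e$ to the queue.

All other pairs have the empty label. As $M$ and $\mathbb D$ are finite, every element is eventually processed.

Define an interpretation $I$ on all the resulting elements by
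$$A^I=\{d:A\in t(d)\},\qquad R^I=\{(d,e):R\in r(d,e)\}.$$
Individual names, and concept names not in $\mathcal H$, keep their interpretation from $M$. Since $r(e,d)=r(d,e)^-$ throughout, we have $(d,e)\in U^I$ iff $r(d,e)\vdash U$.

The construction maintains three properties.

1. **On named elements, $I$ agrees with $M$.** Their labels are never changed. Hence $I$ satisfies the rules of $K_3$.
2. **If $r(d,e)\neq\emptyset$, then $(t(d),r(d,e),t(e))\in\mathbb D$. Also, every $t(d)$ is the first component of a domino in $\mathbb D$.** This holds in $M$ by Lemma 2, and adding a child preserves it by (sym).
3. **Every element has at most one $F$-successor for each functional $F$.** This holds in $M$ by (F3). When a child is added, it holds at the parent by the skipping test, and at the child because the child has no other neighbour yet.

**Lemma 4.** $I\models K_1$.

*Proof.* Let $\mathcal H_2\subseteq\mathcal H$ be the flattening of $\mathcal T_2$. Its axioms are built by $\sqcap$ and $\sqcup$ from $\top$, $\bot$ and concepts $A$, $\neg A$, $\forall U.A$, $\exists U.A$. Each such $\exists U.A$ already occurs in $\mathcal T_2$, since flattening $\mathcal T_2$ only changes concepts $\forall U.\neg A$.

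We show that each of these constituents holds at $d$ whenever it is true under $t(d)$. For $A$ and $\neg A$ this is the definition of $I$.

Let $\forall U.A\in t(d)$ and $(d,e)\in U^I$. As $U$ is restricted, $r(d,e)\ne\emptyset$. Property 2 and (uni) give $A\in t(e)$.

Let $\exists U.A\in t(d)$. Property 2 and (delex) give a domino $(t(d),r,s)\in\mathbb D$ with $r\vdash U$ and $A\in s$. If this domino produced a child of $d$, that child is a witness. If it was skipped, some functional $F$ lies in $r\cap r(d,e)$ for some $e$. Property 2 and Lemma 3 then give $r(d,e)\vdash U$ and $A\in t(e)$, so $e$ is a witness.

By property 2 and (kb), every axiom of $\mathcal H_2$ is true under $t(d)$, so it holds at $d$. Thus $I\models\mathcal H_2$, and Lemma 1 gives $I\models\mathcal T_2$. With properties 1 and 3 we get $I\models K_2$, and Lemma 1 gives $I\models K_1$. ∎

### 4.3 Closing the transitive roles

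Let $J$ agree with $I$, except that each role $R$ of the original vocabulary is interpreted as
$$R^J=R^I\cup\bigcup\{(T^I)^+ : T\text{ transitive},\ T\sqsubseteq^*R\},$$
where $^+$ denotes transitive closure. This definition respects inverses and leaves simple roles unchanged. Hence $U^I\subseteq U^J$ for each role expression $U$ of $K$, with equality unless $U$ is a non-simple role.

We check that $J$ has the required core and satisfies $K$.

**The core and the rules.** Let $T$ be transitive, and let $a,b$ be named elements with $(a,b)\in(T^I)^+$. We claim that $(a,b)\in T^I$. Take a shortest $T^I$-walk of positive length from $a$ to $b$. If all its elements are named, (T3) proves the claim.

Otherwise let $e$ be the most recently created element on the walk. It has no loop, and its only older neighbour is its parent $p$. So the walk contains $p,e,p$. Replacing this segment by $p$ gives a shorter walk, which must have length zero. Hence $a=p=b$ and $(a,e)\in(T\sqcap T^-)^I$. Now (T2) gives $(a,a)\in T^I$, proving the claim.

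Thus $J$ has the same core as $I$ and $M$. In particular, it satisfies the rules of $K$.

**The RBox.** If $R\sqsubseteq^*R'$, then $R^I\subseteq R'^I$, and so $R^J\subseteq R'^J$. For transitive $T$, the first of these inclusions gives $T^J=(T^I)^+$, which is transitive. The second covers every axiom $U\sqsubseteq V$ in which $U$ is a non-simple role, since $V$ is then a role too. For all other inclusions,
$$U^J=U^I\subseteq V^I\subseteq V^J .$$

**The TBox.** The TBox of $K$ holds in $I$ and is contained in $\mathrm{cl}$. So it suffices to prove $E^I\subseteq E^J$ for all $E\in\mathrm{cl}$. We use induction on the number of binary concept connectives and quantifiers, which is the same for $C$ and ${\sim}C$.

Literals, $\top$ and $\bot$ are unchanged. The cases $\sqcap$, $\sqcup$, $\exists$ and ${\ge}n$ follow by monotonicity.

For $E={\le}n\,R.C$, the role $R$ is simple and so unchanged. The induction hypothesis for ${\sim}C$ gives $C^J\subseteq C^I$, so the bound is preserved.

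For $E=\forall U.C$, let $d\in E^I$ and $(d,e)\in U^J$. By induction it suffices to show $e\in C^I$. This is clear if $(d,e)\in U^I$. Otherwise $U$ is a role, and a $T^I$-walk of positive length leads from $d$ to $e$ for some transitive $T\sqsubseteq^*U$. Then $\forall T.C$ belongs to $\mathrm{cl}$ and holds at $d$ in $I$. Axiom (T1) carries it along the walk to the predecessor of $e$, so $e\in C^I$.

Therefore $J$ is a model of $K$ with the same core as the given model of $\mathbb P$. This completes the proof of the theorem. ∎

## 5. Complexity and remarks

**Corollary.** Suppose numbers are written in unary, as in [1]. Then $K_3$ is computable in polynomial time and $\mathbb P$ in exponential time. Satisfiability and ground entailment are decidable in ExpTime. In data complexity they are in NP and coNP, respectively.

*Proof.* Each member of $\mathrm{cl}$ is a subconcept $C$ of the TBox, its complement ${\sim}C$, or one of these prefixed by $\forall T$. So Step 1 is polynomial. Flattening is polynomial, (c) and (d) each add $O(n^2)$ axioms, and Step 3 is polynomial.

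A domino is therefore described by polynomially many bits. Computing $\mathbb D$ by deletion takes exponential time. So does building the diagram, even from a full decision tree.

By the theorem, $K$ is satisfiable iff some structure $M$ meets the conditions of Lemma 2. Such an $M$ has at most one element per individual name, and polynomially many predicates of arity at most two. There are thus exponentially many candidates, and each can be checked in exponential time.

For data complexity, only the ground facts vary, over fixed concept and role names. Then $\mathbb D$ and the non-ground rules are fixed, so a guessed $M$ can be checked in polynomial time.

Finally, $K$ entails a ground atom $\alpha$ iff adding the rule $\alpha\to$ makes it unsatisfiable. ∎

These bounds are optimal. Already for $\mathcal{ALC}$, satisfiability with general TBoxes is ExpTime-hard [12], and instance checking is coNP-hard in data complexity [13].

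**Redundant parts of the translation.** Section 4 never uses (ex) or (deluni), and it uses (F1) only for concept names. The theorem therefore remains true if these two conditions and the other instances of (F1) are omitted. In particular, the proof covers both Algorithm 1 of [1] and its Algorithm 2 as printed, whose version of (deluni) is already implied by (uni).

**The two tacit conventions are necessary.** Both of the following knowledge bases are unsatisfiable:
$$\{\mathsf{Tra}(T),\quad A\sqsubseteq(\exists T^-.\exists T^-.B)\sqcap\forall T^-.\neg B,\quad A(a)\},$$
$$\{\mathsf{Tra}(T),\quad T\sqsubseteq R\sqcap R,\quad A\sqsubseteq(\exists T.\exists T.B)\sqcap\forall R.\neg B,\quad A(a)\}.$$
Suppose that $T^-$ did not count as transitive in the first, or that the second were admitted with $R$ simple. Step 1 would then add no instance of (T1). A three-element path starting at $a$ would satisfy $K_1$, and $\mathbb P$ would be satisfiable by Section 3. So any correct reading of the theorem in [1] has to rule out both situations.

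## References

1. S. Rudolph, M. Krötzsch, P. Hitzler. Type-elimination-based reasoning for the description logic SHIQb_s using decision diagrams and disjunctive Datalog. *Logical Methods in Computer Science* 8(1:12), 2012. arXiv:1202.0914.
2. U. Hustadt, B. Motik, U. Sattler. Reasoning in description logics by a reduction to disjunctive Datalog. *Journal of Automated Reasoning* 39(3), 2007.
3. B. Motik. *Reasoning in Description Logics using Resolution and Deductive Databases.* PhD thesis, Universität Karlsruhe, 2006.
4. M. Bienvenu, B. ten Cate, C. Lutz, F. Wolter. Ontology-based data access: a study through disjunctive Datalog, CSP, and MMSNP. *ACM Transactions on Database Systems* 39(4), 2014.
5. S. Ahmetaj, M. Ortiz, M. Šimkus. Polynomial rewritings from expressive description logics with closed predicates to variants of Datalog. arXiv:1912.07475.
6. D. Carral, M. Krötzsch. Rewriting the description logic ALCHIQ to disjunctive existential rules. *IJCAI 2020*, 1777–1783.
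7. S. Lukumbuzya, M. Ortiz, M. Šimkus. Datalog rewritability and data complexity of ALCHOIQ with closed predicates. *Artificial Intelligence* 330:104099, 2024.
8. C.-H. Lu, T. Tan. On two-variable guarded fragment logic with expressive local Presburger constraints. *Logical Methods in Computer Science* 20(3:16), 2024. arXiv:2206.13731.
9. V. R. Pratt. Models of program logics. *FOCS 1979*.
10. D. Calvanese, G. De Giacomo, R. Rosati. A note on encoding inverse roles and functional restrictions in ALC knowledge bases. *Description Logics Workshop*, 1998.
11. J. C. Jung, C. Lutz, M. Martel, T. Schneider. Conservative extensions in Horn description logics with inverse roles. arXiv:2011.09858.
12. K. Schild. A correspondence theory for terminological logics: preliminary report. *IJCAI 1991*.
13. A. Schaerf. On the complexity of the instance checking problem in concept languages with existential quantification. *Journal of Intelligent Information Systems* 2(3), 1993.
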